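\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\etaf}{\eta_{\mathfrak f}}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\sV}{\mathsf V}
\newcommand{\pp}{\mathsf p}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{{\vert\kern-.25ex\vert\kern-.25ex\vert #1\vert\kern-.25ex\vert\kern-.25ex\vert}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
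\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Size and law of the fluctuations in eigenstate thermalisation for correlated random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H os, Henheik and Riabov bounded from above the fluctuations of the eigenvector overlaps $\langle u_j,Au_k\rangle$ of mean-field random matrices with general correlations. Under the same assumptions we show that their bound is attained for every pair of indices and every observable, exact cusps included. We then determine the joint law of finitely many overlaps, diagonal or not, for observables of any rank. This covers the bulk, the edges and the anomalous regime near cusps, and omits only the $N^\delta$ indices closest to a cusp. The overlaps are asymptotically independent of the eigenvalues, their variance is explicit, and they are Gaussian exactly when no singular value of the observable dominates. The omission is necessary: at a cusp, overlaps and eigenvalue gaps are correlated.
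\end{abstract}
\maketitle

\section{Introduction}

An isolated chaotic quantum system is believed to equilibrate because each of its eigenstates already looks thermal. This is the \emph{Eigenstate Thermalisation Hypothesis} (ETH) \cite{Deutsch,Srednicki}. In quantitative form, the overlap $\langle u_j,Au_k\rangle$ of two eigenvectors with an observable $A$ should be $\delta_{jk}$ times a microcanonical average, plus a small fluctuation that is commonly modelled as Gaussian. Verifying this in a given model takes three steps: an upper bound on the fluctuation, a matching lower bound, and its law.

For Wigner matrices the upper bound was proved in \cite{CES21,CEH}, and optimal logarithmic factors were obtained under permutation invariance in \cite{HK}. Eigenvector entries are Gaussian \cite{BY}; see \cite{BL26,Osman} for recent refinements. Gaussian fluctuations of overlaps were established in \cite{CES22,BL,BC}, and for general observables at the edge in \cite{BCLX,HHW}. For deformed Wigner matrices they are known in the bulk \cite{CEHK}. For Wigner-type matrices the bulk upper bound is due to \cite{ER}.

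The most general upper bound is that of Erd\H os, Henheik and Riabov \cite{EHR}. For correlated mean-field matrices they prove, throughout the spectrum,
\begin{equation}\label{ETH}
|O_{jk}(A)|\prec N^{-1/2}\,\Theta_{jk}(A),\qquad O_{jk}(A):=\langle u_j,Au_k\rangle-\delta_{jk}\,a_j(A).
\end{equation}
Here $a_j(A)$ is the microcanonical average. The explicit factor $\Theta_{jk}(A)$ is a Hilbert--Schmidt norm in the bulk and at regular edges, but can be $N^{1/4}$ times larger at a cusp. As evidence for optimality, they show that the underlying deterministic estimate is saturated by deformed Wigner matrices. They give no lower bound for an individual overlap, and they state Gaussianity, for models without cusps, as an expectation.

\subsection{The results in brief}
We work under the assumptions of \cite{EHR}, in both symmetry classes.
\begin{itemize}
\item[(a)] The bound \eqref{ETH} can be reversed: $|O_{jk}(A)|=N^{-1/2+o(1)}\Theta_{jk}(A)$ with probability tending to one, for all $j$, $k$ and $A$ (Theorem~\ref{thm:lower}).
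\item[(b)] Unless an index lies within $N^\delta$ of a cusp, the $N^{o(1)}$ disappears and we find the joint law of the overlaps (Theorem~\ref{thm:law}). The variance is given by the Dyson equation and is comparable to $\Theta_{jk}(A)^2/N$. The higher cumulants are those of a quadratic form in Gaussian vectors. In particular, this confirms the expectation in \cite{EHR}.
\item[(c)] Statement (b) is false at a cusp, where the overlaps depend on the eigenvalues (Theorem~\ref{thm:cusp}).
\end{itemize}
For the $N^\delta$ indices closest to a cusp we obtain the size of the overlaps, but we do not identify their law.

\subsection{An example}
As in \cite{EHR}, add to a GUE matrix a diagonal matrix with $N/2$ entries $1$ and $N/2$ entries $-1$. The density of states has a cusp at the origin. Let $A$ project onto the first $N/2$ coordinates and let $j=N/2+n$. For $N^\delta\le n\le N/2$, the mass $\langle u_j,Au_j\rangle$ is asymptotically Gaussian with variance of order $(Nn)^{-1/2}$. For bounded $n$ its fluctuations have size $N^{-1/4+o(1)}$.

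\subsection{Ideas of the proofs}
Physicists often assume that the eigenbasis is statistically invariant under rotations within a narrow energy window \cite{FK}. We derive this property, in total variation, from ETH itself. Let $H=H_0+\sqrt\tau\,\Gamma$ with $\Gamma$ Gaussian. Rotating a few eigenvectors changes the density of $H$ by a factor that involves only the overlaps of the \emph{score} $\Gamma/\sqrt\tau$. After conditioning on $\Gamma$, the score is a deterministic observable, so \cite{EHR} applies to it. The factor is close to one away from cusps. At a cusp this holds for small angles only, which suffices for (a) and is the source of (c).

Three more ingredients are needed.
\begin{itemize}
\item We write the variance as a sum of squares, which bounds it from below in every regime. For deformed Wigner matrices a completed square appears in \cite[Appendix~B]{EHR}.
\item A rotation invariant array may contain rank-one components besides a Gaussian one \cite{OV}. We show that they come only from large singular values of $A$. The proof uses the characteristic flow, as \cite{EHR} does, but with a random centring.
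\item We remove $\Gamma$ by moment matching, in the manner of \cite{TV,KY}. For correlated entries we match three cumulants with a L\'evy driven flow.
\end{itemize}
Section~\ref{sec:main} states the theorems. Section~\ref{sec:proof} reduces them to five propositions, which are proved in Sections~\ref{sec:sos}--\ref{sec:gft}.

\subsection*{Frequent notation}
We write $\av Y=N^{-1}\Tr Y$, $\|Y\|_F^2=\Tr YY^*$, $\|Y\|_\hs^2=\av{YY^*}$ and $\|Y\|_\circ=\|Y-\av Y\|_\hs$. The operator norm is $\|Y\|$. Matrix elements $Y_{lm}=\langle u_l,Yu_m\rangle$ refer to the eigenbasis, $Y^{I,I'}=(Y_{lm})_{l\in I,m\in I'}$ and $Y^I=Y^{I,I}$. The symbols $\lesssim$ and $\sim$ hide constants independent of $N$. An event has \emph{very high probability} if it fails with probability $O(N^{-D})$ for every $D$. We write $X\prec Y$ if $|X|\le N^\xi Y$ with very high probability for every $\xi>0$.

\section{Main results}\label{sec:main}

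\subsection{Assumptions}
Let $H=D+W$ be an $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) random matrix, with $D=\E H$ and $\cS[Y]=\E\,WYW$. Let $M(z)$ solve the matrix Dyson equation
\[
-M(z)^{-1}=z-D+\cS[M(z)],\qquad (\Im z)\,\Im M(z)>0.
\]
Denote the real coordinates of $W$ by $w_\nu$, and the joint cumulants of the $\sqrt Nw_\nu$ by $\kappa_k$. We impose the hypotheses of \cite[Theorem~2.6]{EHR}.

\begin{assumption}\label{ass}
\textup{(i)} $\|D\|\le C$ and $\|M(z)\|\le C/(1+|z|)$ for all $z$.

\textup{(ii)} (Fullness) $N\,\E|\Tr WY|^2\ge c\Tr Y^2$ for every $Y$ in the symmetry class of $H$.

\textup{(iii)} The two norms of $\cS$ in \cite[Assumption~2.2]{EHR} and the averaged norm of $\kappa_3$ in \cite[Assumption~2.5]{EHR} are bounded. For each $k\ge2$, the matrix $\sum_{\nu_3,\dots,\nu_k}|\kappa_k(*,*,\nu_3,\dots,\nu_k)|$ has operator norm at most $C_k$.

\textup{(iv)} For some $\mu>0$, each $w_\nu$ is independent of the coordinates outside a set $\mathcal N(\nu)$ of size at most $N^{1/2-\mu}$.
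\end{assumption}

We read (iv) as it is used in the cumulant expansion \cite[Proposition~7.3]{EHR}: a cumulant involving $w_\nu$ vanishes unless all its arguments lie in $\mathcal N(\nu)$.

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues. The eigenvectors $u_j$ are given independent uniform signs or phases. An \emph{observable} is a deterministic matrix. It is real if $\beta=1$, and Hermitian whenever it is used in a diagonal overlap.

\subsection{Size and law of the overlaps}
Put $m=\av M$, $\rho=\Im m/\pi$ and $S=\Im M/(\pi\rho)$. These extend continuously to the real line. Let $\gamma_j$ be the $j/N$-quantile of $\rho$, and $a_j(A)=\av{S(\gamma_j)A}$. For $K\ge1$ define $z_j^K=\gamma_j+\ii\eta_j^K$ by $N\eta_j^K\rho(z_j^K)=K$. Then $\etaf(\gamma_j):=\eta_j^1$ is the local eigenvalue spacing.

Two objects are taken from \cite[Section~2.2]{EHR}. The first is
\[
\alpha(E_1,E_2)=\rho(E_1)+|\sigma(E_1)|+\rho(E_2)+|\sigma(E_2)|+|E_1-E_2|^{1/3},
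\]
where $\sigma$ is the cusp parameter defined there. It is small only if $E_1$ and $E_2$ are near the same cusp or almost-cusp. The second is $\cR_E$, the boundary value of the orthogonal projection onto the component of $M'(z)$ orthogonal to $\Im M(z)$. Set $\alpha_j=\alpha(\gamma_j,\gamma_j)+N^{-1/4}$. Theorem~2.6 of \cite{EHR} is \eqref{ETH} with
\[
\Theta_{jk}(A)=\min_{E\in\{\gamma_j,\gamma_k\}}\bigg(\frac{\|\cR_E[A^E]\|_\hs}{\alpha(\gamma_j,\gamma_k)+N^{-1/4}}+\|A^E\|_\hs\bigg),\qquad A^E:=A-\av{S(E)A}.
\]

\begin{theorem}[Matching lower bound]\label{thm:lower}
Under Assumption~\ref{ass} there are $c,\zeta_0>0$ such that for $0<\zeta\le\zeta_0$ and large $N$,
\[
\Prob\big(|O_{jk}(A)-\delta_{jk}x|<N^{-1/2-\zeta}\,\Theta_{jk}(A)\big)\le N^{-c\zeta},
\]
uniformly in $j$, $k$, the observable $A$ and $x\in\mathbb R$.
\end{theorem}

To define the variance, let $M(z_1,A,z_2)$ be the solution $Y$ of $M(z_1)^{-1}YM(z_2)^{-1}-\cS[Y]=A$. Put
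\begin{gather*}
\widehat M(z_1,A,z_2)=\tfrac14\big(M(\bar z_1,A,z_2)+M(z_1,A,\bar z_2)-M(z_1,A,z_2)-M(\bar z_1,A,\bar z_2)\big),\\
\sV(z_1,z_2;A)=\min_{y\in\mathbb C}\frac{\av{\widehat M(z_1,A-y,z_2)(A-y)^*}}{\pi^2\rho(z_1)\rho(z_2)},
\end{gather*}
and denote the minimiser by $\Upsilon$.

\begin{theorem}[Joint law]\label{thm:law}
Let Assumption~\ref{ass} hold. Fix $n$, $0<\delta<1/4$ and $0<\omega\le\delta/20$, and put $\sV_{jk}(A)=\sV(z_j^{N^\omega},z_k^{N^\omega};A)$. Let $j_1,\dots,j_n$ be distinct indices with
\begin{equation}\label{offcusp}
\alpha_{j_a}\ge N^{-1/4+\delta},\qquad a=1,\dots,n.
\end{equation}
Then $\sV_{j_aj_b}\sim\Theta_{j_aj_b}^2$. For observables $(A_{ab})_{a\le b}$ with $\Theta_{j_aj_b}(A_{ab})\lesssim1$, set
\[
\Xi=\sqrt N\,\Re\sum_{a\le b}O_{j_aj_b}(A_{ab}),\qquad \mathsf v=\frac2\beta\sum_a\sV_{j_aj_a}(A_{aa})+\frac1\beta\sum_{a<b}\sV_{j_aj_b}(A_{ab}).
\]
Let $g_a$ be independent centred Gaussian vectors (real if $\beta=1$, circular complex if $\beta=2$) with covariance $S(\gamma_{j_a})/N$. Let $\Xi_0$ be $\sqrt N\,\Re\sum_{a\le b}\langle g_a,(A_{ab}-\av{A_{ab}})g_b\rangle$ minus its mean. Then for some $c>0$,
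\begin{equation}\label{law}
\E\big[F\,e^{\ii\Xi}\big]=\E[F]\;e^{-(\mathsf v-\Var\Xi_0)/2}\,\E\,e^{\ii\Xi_0}+O(N^{-c}).
\end{equation}
Here $F$ is any smooth function of the variables $(\lambda_{j_a}-\gamma_{j_a})/\etaf(\gamma_{j_a})$ that is bounded together with all its derivatives.
\end{theorem}

Condition \eqref{offcusp} excludes $O(N^{4\delta})$ indices, and none if the density stays away from cusps. There is no restriction on the distances between the indices. Since $\Xi$ is real linear in the observables, \eqref{law} determines the joint law of any finite family of overlaps. It also shows that the choice of $\omega$ affects $\sV_{jk}$ only by a factor $1+O(N^{-c})$.

\begin{corollary}[Gaussian fluctuations]\label{cor}
Let $j$ and $k$ satisfy \eqref{offcusp}, and let $A$ not be a multiple of the identity. Then $\sqrt N\,O_{jk}(A)/\sV_{jk}(A)^{1/2}$ converges to a centred Gaussian if and only if $\|A-\av A\|=o(\sqrt N\,\Theta_{jk}(A))$. The limit has variance $2/\beta$ if $j=k$. If $j\ne k$ it is standard real ($\beta=1$) or standard complex ($\beta=2$). Finitely many such overlaps with distinct pairs $\{j,k\}$ are asymptotically independent.
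\end{corollary}

\subsection{What changes at a cusp}

\begin{theorem}[Dependence on the eigenvalues]\label{thm:cusp}
Let Assumption~\ref{ass} hold and let $j\ne k$ satisfy $\alpha(\gamma_j,\gamma_k)\lesssim N^{-1/4}$. Let $A$ be a Hermitian observable with $\|A\|_\circ\lesssim1$ and $\|\cR_{\gamma_j}[A^{\gamma_j}]\|_\hs\gtrsim1$. Put
\[
\mathsf x=N^{3/4}(\lambda_k-\lambda_j),\qquad \mathsf d=N^{1/4}(A_{jj}-A_{kk}),\qquad \mathsf o=N^{1/2}|A_{jk}|^2 .
\]
Then $|\Cov(\mathsf x,\mathsf d)|+|\Cov(\mathsf x,\mathsf o)|+|\Cov(\mathsf x^2,\mathsf o)|\ge N^{-\zeta}$ for every $\zeta>0$ and large $N$.
\end{theorem}

The three variables are $O_\prec(1)$. A factorisation as in \eqref{law} would therefore make these covariances $O(N^{-c})$, by Taylor expansion at the origin. So \eqref{offcusp} cannot be dropped, whatever law is proposed for the overlaps.

\section{Local rotations: Proof of the main theorems}\label{sec:proof}

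\subsection{Preliminaries}
Throughout, $z=E+\ii\eta$ and $z_i=E_i+\ii\eta_i$ are bounded points of the upper half-plane. We write $G=(H-z)^{-1}$, $P=\Im G$, $M_i=M(z_i)$, $\rho_i=\rho(z_i)$ and so on. The following results hold uniformly over the ensembles satisfying Assumption~\ref{ass}.

\subsubsection{One resolvent}
By \cite[Section~2]{cusp}, for deterministic $B$, unit vectors $x,y$ and $N\eta\rho(z)\ge N^\xi$,
\begin{equation}\label{one}
\begin{gathered}
|\lambda_l-\gamma_l|\prec\etaf(\gamma_l),\qquad |\langle x,u_l\rangle|^2\prec N^{-1},\\
|\av{(G-M)B}|\prec\frac{\|B\|_\hs}{N\eta},\qquad |\langle x,(G-M)y\rangle|\prec\sqrt{\frac{\rho(z)}{N\eta}} .
\end{gathered}
\end{equation}
By the first bound (rigidity), the third holds for $B=I$ and every $\eta>0$.

\subsubsection{The Dyson equation}
Let $\tb(z_1,z_2)\le1$ and $\alpha(z_1,z_2)\lesssim1$ be the factors $\widetilde\beta$ and $\widetilde\alpha$ of \cite[Section~3.1]{EHR}. We write one argument when the two coincide. By \cite{AEK} and \cite[Lemmas~3.1, 8.1, 8.2, 8.7, 9.1 and Appendix~C.1]{EHR}, we have $\|M\|+\|M^{-1}\|\lesssim1$, $S\sim I$ and
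\begin{gather}
\tb(z)\sim(1+|m'(z)|)^{-1},\qquad \alpha(z)\sim\alpha(E+\ii0)+\eta^{1/3},\label{D1}\\
\alpha(z_1,z_2)^2\ge\tb(z_1,z_2)\gtrsim\eta_i/\rho_i+\rho_i^2+|z_1-z_2|^{2/3},\label{D2}\\
\|M_1-M_2\|+\|S(z_1)-S(z_2)\|\lesssim|z_1-z_2|/\tb(z_1,z_2).\label{D3}
\end{gather}
If the real parts lie in $\supp\rho$ and $\eta'\le\eta$, then also
\begin{equation}\label{D4}
\begin{gathered}
\alpha(z_1,z_2)\sim\alpha(E_1,E_2)+\eta_1^{1/3}+\eta_2^{1/3},\qquad \tb(z)\sim\rho(z)\alpha(z),\\
\int_{E-\eta}^{E+\eta}\rho\sim\eta\rho(z),\qquad \rho(E+\ii\eta')\lesssim\rho(z)\lesssim(\eta/\eta')^{1/2}\rho(E+\ii\eta').
\end{gathered}
\end{equation}
By \cite[Proposition~10.1]{AEK}, a change of $(D,\cS)$ of small operator norm $t$ that keeps $\cS[Y]\sim\av Y$ for $Y\ge0$ changes $M$ by $O(t^{1/3})$.

We note two consequences. First, $\rho(z)^2\gtrsim\eta/\alpha(z)$ for $E\in\supp\rho$. So for $z=z_j^K$,
\begin{equation}\label{scale}
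\alpha_j\lesssim\alpha(z)\lesssim\alpha_j+(K/N)^{1/4},\qquad \rho(z)\gtrsim(K/N)^{1/3},\qquad \sqrt N\rho(z)\alpha_j\gtrsim(N^{1/4}\alpha_j)^{2/3}.
\end{equation}
Second, comparing Poisson kernels gives $\eta_1\rho_1\gtrsim\eta_2\rho_2$ whenever $\eta_1\gtrsim\eta_2+|E_1-E_2|$. With \eqref{D4} this yields
\begin{equation}\label{harnack}
\eta_j^K\lesssim\eta_k^K+|\gamma_j-\gamma_k| .
\end{equation}

\subsubsection{Two resolvents}
Put $U=\frac{M_1-M_2}{z_1-z_2}$, $V=\frac{M_1-M_2^*}{z_1-\bar z_2}$, $u=\av U$ and $v=\av V$. The seminorm $\tn A=\tn A_{z_1,z_2}$ of \cite[Definition~3.4]{EHR} is comparable to $\|A\|_\circ$ if $\alpha=\alpha(z_1,z_2)\gtrsim1$, and we define it as $\|A\|_\circ$ outside its domain. If $\alpha$ is below a small constant, then by \cite[Lemmas~3.2, 3.5, 4.8 and Remark~3.12]{EHR},
\begin{equation}\label{norm}
\begin{gathered}
\tn{A^*}\sim\tn A\sim\frac{|\mathsf r(A)|}{\alpha}+\|A\|_\circ,\qquad \mathsf r(A):=\frac{\tb}{\rho_2}\Big(\av{UA}-\frac uv\av{VA}\Big),\\
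\tb|u|\sim1,\qquad \|V/v\|_\hs\lesssim1,\qquad |u^{-1}-v^{-1}|\lesssim\alpha\rho_2 .
\end{gathered}
\end{equation}
Let $K=\min_iN\eta_i\rho_i\ge N^\xi$ and $\dot A=A-\Upsilon$. Theorems 3.6--3.8 of \cite{EHR} give $\sV\lesssim\tn A^2$ and
\begin{equation}\label{two}
\av{P_1\dot AP_2\dot A^*}=\pi^2\rho_1\rho_2\big(\sV+O_\prec(K^{-1/2}\tn A^2)\big).
\end{equation}
For $E_i\in\supp\rho$ they also give, with very high probability,
\begin{equation}\label{two2}
\av{P_1P_2}\sim\rho_1\rho_2\,\mathsf g,\qquad |\av{P_1\dot AP_2}|\prec\frac{\rho_1\rho_2\,\mathsf g^{1/2}}K\tn A,\qquad \mathsf g:=\frac{\eta_1/\rho_1+\eta_2/\rho_2}{|z_1-\bar z_2|^2}.
\end{equation}
Finally, for $z_1=z_2=z$ and $E\in\supp\rho$, \cite[Lemma~3.10]{EHR} states that
\begin{equation}\label{centre}
|\Upsilon-\av{S(E)A}|\lesssim\eta\,\tn A/\alpha(z).
\end{equation}

\subsection{Five propositions}

\begin{proposition}[Size of the variance]\label{prop:var}
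For $E\in\{E_1,E_2\}$,
\[
\sV(z_1,z_2;A)^{1/2}\sim\tn A_{z_1,z_2}\sim\frac{\|\cR_E[A^E]\|_\hs}{\alpha(z_1,z_2)}+\|A\|_\circ .
\]
\end{proposition}

Together with \eqref{D4} and \eqref{scale}, this gives for $K,K'\le K_*$
\begin{equation}\label{VTheta}
K_*^{-1/2}\,\Theta_{jk}(A)^2\lesssim\sV(z_j^K,z_k^{K'};A)\lesssim\Theta_{jk}(A)^2 .
\end{equation}
The factor $K_*^{-1/2}$ can be dropped if $\alpha_j\ge(K_*/N)^{1/4}$. This proves the first claim of Theorem~\ref{thm:law}.

\begin{proposition}[Comparison]\label{prop:gft}
Fix a sufficiently small $\epsilon>0$. There is a matrix $\widehat H=H_0+\sqrt\tau\,\Gamma$ with the same $(D,\cS)$ as $H$, where $\tau\sim N^{-\epsilon}$ and $\Gamma$ is a GOE/GUE matrix independent of $H_0$, such that the following holds.

\textup{(i)} Assumption~\ref{ass} is satisfied by $H_0+\sqrt r\,\Gamma$ for $0\le r\le\tau$, and by $\widehat H$ conditioned on $\Gamma$ if $\|\Gamma\|\le3$.

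\textup{(ii)} There is $c_0>0$ with the following property. Let $f$ be a function of finitely many variables $\sqrt NO_{jk}(A)/\Theta_{jk}(A)$ and $(\lambda_j-\gamma_j)/\etaf(\gamma_j)$, whose derivatives of each order $p\ge0$ are $O(N^{c_0(p+1)})$. Then $|\E f(H)-\E f(\widehat H)|\lesssim N^{-c_0}$.
\end{proposition}

The other three propositions concern $\widehat H$. In them $N^\xi\le K\le N^{1/20}$ for some $\xi>0$, and
\[
X:=\Gamma/\sqrt\tau,\qquad q_j:=N^{-1/8}+(N^{1/4}\alpha_j)^{-2/3}\lesssim1 .
\]
Let $\Lambda$ be the diagonal matrix of eigenvalues and $\mathcal U$ the matrix of eigenvectors. A \emph{$K$-window at $j$} is a set $I$ of indices $l$ with $|\gamma_l-\gamma_j|\lesssim\eta_j^K$. It has $O(K)$ elements.

\begin{proposition}[Rotations]\label{prop:rot}
\textup{(i)} Let $\mathcal V$ be a deterministic orthogonal or unitary matrix that acts separately on finitely many disjoint $K$-windows, at indices $j$, and trivially elsewhere. For all $\xi',D'>0$, the total variation distance between the laws of $(\Lambda,\mathcal U)$ and $(\Lambda,\mathcal{UV})$ is $O(N^{\xi'}K^2\max_jq_j\,\|\mathcal V-1\|_F+N^{-D'})$.

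\textup{(ii)} In the setting of Theorem~\ref{thm:cusp} there is a deterministic $\theta\in\mathbb C$ with $|\theta|\sim1$ and $|X_{jk}-\theta A_{jk}|+|X_{kj}-\theta A_{kj}|\prec\tau^{1/2}N^{-1/4}$.
\end{proposition}

\begin{proposition}[Spacings]\label{prop:gap}
Let $\eta=\eta_j^K$, $|x|\le\eta/8$ and $N^{-2}\le\varsigma\le\eta/8$. Then
\[
\Prob\big(|\lambda_k-\lambda_j-x|\le\varsigma\text{ for some }k\neq j\big)\lesssim K^4\varsigma/\eta .
\]
\end{proposition}

\begin{proposition}[No large singular values]\label{prop:op}
Let $z_1=z_j^K$ and $z_2=z_k^K$. Let $Q=P_1^{1/2}(A-y)P_2^{1/2}$, where $y$ minimises $\|Q\|_F$. If $\|Q\|_F^2\prec N\rho_1\rho_2$, then
\[
\|Q\|^4\prec(N\rho_1\rho_2)^2\big(K^{-1/6}+\tau^{-6}\|A\|^2/N\big).
\]
\end{proposition}

For the rest of this section we work with $\widehat H$.

\subsection{Reduction to a finite block}
Let $K_1\ge N^\xi$ and $K_2=K_1^3\le N^{1/20}$. To each of the finitely many indices $j$ under consideration attach the set $\{l:|\gamma_l-\gamma_j|\le\eta_j^{K_2}\}$, and merge sets that intersect. We call the results \emph{clusters}. By \eqref{harnack}, the cluster $I$ of $j$ is a $K_2$-window at $j$ with $|I|\sim K_2$. Consider the weights
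\[
\pp_j^K(l)=\frac{\Im(\lambda_l-z_j^K)^{-1}}{\pi N\rho(z_j^K)}\le\frac1K,\qquad \sum_l\pp_j^K(l)=1+O_\prec(K^{-1}).
\]
By rigidity and \eqref{D4}, with very high probability,
\begin{equation}\label{weights}
\pp_j^{K_2}\sim K_2^{-1}\ \text{ on }I,\qquad \pp_j^{K_1}\lesssim(K_1/K_2)^{1/3}\,\pp_j^{K_2}=K_1^{-2/3}\,\pp_j^{K_2}\ \text{ outside }I .
\end{equation}
Fix $j\in I$, $k\in I'$ and $A$, and write $\Theta=\Theta_{jk}(A)$. For $K,K'\in[K_1,K_2]$ complete the square:
\[
\phi^{K,K'}(y):=N\sum_{l,m}\pp_j^K(l)\,\pp_k^{K'}(m)\,|A_{lm}-y\delta_{lm}|^2=\phi_{\min}^{K,K'}+w^{K,K'}|y-y^{K,K'}|^2 .
\]
By \eqref{two}, \eqref{two2} and Proposition~\ref{prop:var}, applied at $(z_j^K,z_k^{K'})$,
\begin{equation}\label{phi}
\phi_{\min}^{K,K'}=\sV\,(1+O_\prec(K_1^{-1/2})),\qquad w^{K,K'}\sim\mathsf g,\qquad |y^{K,K'}-\Upsilon|\prec\frac{\Theta}{K_1\mathsf g^{1/2}} .
\end{equation}

\begin{lemma}\label{lem:block}
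Let $b=|I|^{-1}\Tr A^I$ if $I=I'$, and $b=y^{K_2,K_2}$ otherwise. Put $B=(A-b)^{I,I'}$. Then $\|B\|_F\prec K_2\Theta/\sqrt N$, and the terms of $\phi^{K_1,K_1}(b)$ with $(l,m)\notin I\times I'$ sum to $O_\prec(K_1^{-2/3}\Theta^2)$.
\end{lemma}

\begin{proof}
Write $y_*=y^{K_2,K_2}$. The weights at scales $K$ and $2K$ are comparable, so
\[
w^{2K,K_2}|y^{K,K_2}-y^{2K,K_2}|^2\le\phi^{2K,K_2}(y^{K,K_2})\lesssim\phi_{\min}^{K,K_2}\prec\Theta^2 .
\]
By \eqref{harnack}, the denominator of $\mathsf g$ at $(z_j^K,z_k^{K_2})$ has the same order for all $K\le K_2$. Its numerator increases with $K$. Hence $w^{K_1,K_2}\lesssim w^{K,K_2}$, and summing over dyadic $K$ gives $\phi^{K_1,K_2}(y_*)\prec\Theta^2$. Likewise $\phi^{K_2,K_1}(y_*)\prec\Theta^2$. Both claims, with $y_*$ in place of $b$, now follow from \eqref{weights}.

Let $I=I'$. Passing from $y_*$ to $b$ decreases the Frobenius norm of the block. Moreover $|b-y_*|^2\le|I|^{-1}\sum_{l\in I}|A_{ll}-y_*|^2\prec K_2\Theta^2/N$, while $N\sum_{l\notin I}\pp_j^{K_1}(l)\pp_k^{K_1}(l)\lesssim K_1^{-4/3}N/K_2$. So the change of centring costs $O_\prec(K_1^{-4/3}\Theta^2)$.
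\end{proof}

\subsection{Small rotations: Proof of Theorem \ref{thm:lower}}
Write $K=K_2$. By \eqref{VTheta}, \eqref{phi} and Lemma~\ref{lem:block}, the block $I\times I'$ contributes at least $cK_1^{-1/2}\Theta^2$ to $\phi^{K_1,K_1}(b)$. Hence $\max_{l,m}|B_{lm}|\gtrsim\Theta/(K\sqrt N)$ with very high probability.

For real or complex vectors $e$, $e'$ supported on $I$, $I'$, define a polynomial of degree at most four by
\[
p=\langle e,(A-a_j(A)-x)^Ie\rangle\ \text{ if }j=k,\qquad p=\langle e,B(\|e\|^2e'-\langle e,e'\rangle e)\rangle\ \text{ if }j\ne k.
\]
On unit vectors $\sup|p|\gtrsim\max|B_{lm}|$. For $j=k$ this holds because $B$ is the traceless part of the Hermitian matrix in $p$. For $j\ne k$, test with the pairs $(e_l,e_m)$ and, if $I=I'$, with $(e_l+e_m,e_l-e_m)/\sqrt2$, and use $\Tr B=0$.

Let $\mathcal B$ be the ball of radius $K^{-3}$ around $e_j$, respectively $(e_j,e_k)$. Chebyshev's extremal inequality on lines gives $\sup_{\mathcal B}|p|\gtrsim K^{-13}\Theta/\sqrt N$. The Remez-type inequality of \cite{BG} states that a real polynomial of degree at most four on a convex body $\mathcal B\subset\mathbb R^d$ satisfies $\sup_{\mathcal B}|p|\le(4d|\mathcal B|/|\mathcal E|)^4\sup_{\mathcal E}|p|$ for measurable $\mathcal E\subset\mathcal B$. Apply it to $\Re p$ or $\Im p$, with $d\lesssim K$. Then $|p|\gtrsim K^{-21}\Theta/\sqrt N$ outside a fraction $O(1/K)$ of $\mathcal B$.

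For each point of $\mathcal B$ choose $\mathcal V$, acting on the clusters, with $\|\mathcal V-1\|_F\lesssim K^{-3}$ and whose columns $j$, $k$ are the orthonormalised vectors. Computed with $\mathcal{UV}$, the quantity $|O_{jk}(A)-\delta_{jk}x|$ is comparable to $|p|$. Averaging Proposition~\ref{prop:rot}(i) over $\mathcal B$, we get
\[
\Prob\big(|O_{jk}(A)-\delta_{jk}x|\le2K^{-22}\Theta/\sqrt N\big)\le K^{-1/2}.
\]
Take $K^{22}=N^\zeta$ with $\zeta\le c_0$. Proposition~\ref{prop:gft}(ii), applied to a smoothed indicator, transfers the bound to $H$. \qed

\subsection{Haar rotations: Proof of Theorem \ref{thm:law} and Corollary \ref{cor}}
Take $K_1=N^\omega$, $\vartheta=\omega/100$ and $\epsilon\le\vartheta/10$. By Proposition~\ref{prop:gft} it suffices to treat $\widehat H$. Let $\mathcal V$ consist of independent Haar matrices on the clusters. By \eqref{offcusp} we have $K_2^{5/2}q_{j_a}\le N^{-c}$. So $(\Lambda,\mathcal{UV})$ and $(\Lambda,\mathcal U)$ are $N^{-c}$-close in total variation. We use the eigenvectors $\mathcal{UV}$, for which the estimates above hold with probability $1-N^{-c}$. All statements below are meant with this probability.

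\emph{Step 1: Haar averages.} Let $B$ be a fixed $I\times I'$ matrix, traceless if $I=I'$. Put $\widetilde B=(\mathcal V^I)^*B\mathcal V^{I'}$ and $s^2=N\|B\|_F^2/(|I||I'|)$. Construct any fixed number of columns of $\mathcal V$ by Gram--Schmidt from standard Gaussian vectors $h_l$. Each is $|I|^{-1/2}h_l$ plus a combination of these vectors with relative coefficients $O(K_2^{-1/2})$ in every $L^p$. Since $\langle h_l,Bh_m\rangle=O(\|B\|_F)$ in every $L^p$,
\begin{equation}\label{haar}
\sqrt N\widetilde B_{lm}=\sqrt N\,(|I||I'|)^{-1/2}\langle h_l,Bh_m\rangle+O_{L^4}(sK_2^{-1/2}).
\end{equation}
Thus entries with disjoint indices are independent up to this error. Let $\pp,\pp'$ be weights on $I,I'$ that are $O(1/K_1)$, with total mass $O(1)$. Computing second moments, we find in $L^2$
\begin{equation}\label{lln}
\begin{gathered}
N\sum_{l,m}\pp(l)\pp'(m)|\widetilde B_{lm}|^2=s^2\Big(\sum\pp\sum\pp'+O(K_1^{-1/2})\Big),\\
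N\sum_l\pp(l)\pp'(l)|\widetilde B_{ll}|^2=O(s^2/K_1),\qquad \sqrt N\sum_l\pp(l)\widetilde B_{ll}=O(sK_1^{-1/2}),
\end{gathered}
\end{equation}
where the second line concerns $I=I'$.

\emph{Step 2: Norm and trace of the block.} Let $A=A_{ab}$, $j=j_a$, $k=j_b$, and take $B$ and $b$ from Lemma~\ref{lem:block}. Then $s\prec1$. By that lemma and \eqref{lln}, $\phi^{K_1,K_1}(b)=s^2+O(N^{-c})$, and the terms with $l=m$ contribute $O(N^{-c})$. These terms dominate $\phi^{K_1,K_1}(b)-\phi^{K_1,K_1}_{\min}$. So \eqref{phi} gives
\begin{equation}\label{s}
s^2=\sV_{jk}(A)+O(N^{-c}).
\end{equation}
Let $j=k$, so that $\mathsf g\sim N/K_1$. Then $y^{K_1,K_1}-b$ is the average of $A_{ll}-b$ with weights comparable to $K_1\pp_j^{K_1}(l)^2$. The indices in $I$ contribute $O(N^{-1/2-c})$ by \eqref{lln}. The others contribute $O_\prec(K_1K_2^{-1/2}N^{-1/2})$, by Cauchy--Schwarz and Lemma~\ref{lem:block}. Next, $|y^{K_1,K_1}-\Upsilon|\prec(NK_1)^{-1/2}$ by \eqref{phi}. Finally, \eqref{centre} and \eqref{scale} give $|\Upsilon-a_j(A)|\lesssim K_1N^{-1/2}q_j$. Hence
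\begin{equation}\label{b}
b=a_j(A)+O(N^{-1/2-c}).
\end{equation}

\emph{Step 3: Large singular values of the block.} We may assume $\av A=0$. Write $A=A^{\rm lo}+A^{\rm hi}$, where $A^{\rm lo}$ collects the singular values above $N^{1/2-\vartheta}$. Let $\mathcal X$ be the span of the singular vectors of all the $A_{ab}^{\rm lo}$, so that $\dim\mathcal X\lesssim N^{2\vartheta}$. For deterministic unit vectors $x,x'$, \eqref{one} and \eqref{D3} give
\[
N\sum_l\pp_j^{K_1}(l)\langle x,u_l\rangle\langle u_l,x'\rangle=\langle x,S(\gamma_j)x'\rangle+O_\prec(K_1^{-1/2}).
\]
The indices outside $I$ contribute $O_\prec(K_1^{-2/3})$. Apply the last bound of \eqref{lln} to the traceless part of $(x'x^*)^I$, and sum over a basis of $\mathcal X$. We obtain, in operator norm,
\begin{equation}\label{gram}
\frac N{|I|}\sum_{l\in I}u_lu_l^*=S(\gamma_j)+O(N^{-c})\qquad\text{after compression to }\mathcal X .
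\end{equation}
At $z_1=z_j^{K_2}$, $z_2=z_k^{K_2}$, the compression of $P_i$ to $\mathcal X$ has norm $O(\rho_i)$ by \eqref{one}. So $\|P_1^{1/2}A^{\rm lo}P_2^{1/2}\|_F^2\lesssim N\rho_1\rho_2$. With \eqref{two}, this verifies the hypothesis of Proposition~\ref{prop:op} for $A^{\rm hi}$. Since $P_i\gtrsim1/\eta_i$ on the respective cluster, $\|(A^{\rm hi}-y)^{I,I'}\|\le K_2N^{-1/2-c}$. If $I=I'$, then $\Tr B=0$ and $|\Tr(A^{\rm lo})^I|\lesssim N^{\vartheta}K_2N^{-1/2}$ by \eqref{gram}, which controls the difference of the centrings. In both cases,
\begin{equation}\label{lo}
\|B-(A^{\rm lo})^{I,I'}\|\le K_2N^{-1/2-c}.
\end{equation}

\emph{Step 4: The characteristic function.} Condition on $(\Lambda,\mathcal U)$. By \eqref{haar} and \eqref{b}, $\Xi=\langle h,Th\rangle+O(N^{-c})$. Here $h=(h_{j_1},\dots,h_{j_n})$, and $T$ is the traceless Hermitian matrix with
\[
T_{aa}=\frac{\sqrt N}{|I_a|}B_{aa},\qquad T_{ab}=\frac12\sqrt{\frac N{|I_a||I_b|}}\,B_{ab}\quad(a<b).
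\]
For any Hermitian $T$,
\begin{gather*}
\E\,e^{\ii(\langle h,Th\rangle-\Tr T)}=\exp\big(-\beta^{-1}\|T\|_F^2+\Tr\psi(T)\big),\\
\psi(x):=-\tfrac\beta2\log(1-2\ii x/\beta)-\ii x+x^2/\beta .
\end{gather*}
As $|\psi'(x)|\lesssim x^2$, we have $|\Tr\psi(T)-\Tr\psi(T')|\lesssim\|T-T'\|$ when $\|T\|_F+\|T'\|_F\lesssim1$. By \eqref{s}, $2\|T\|_F^2/\beta=\mathsf v+O(N^{-c})$.

Let $T_0$ represent $\Xi_0$ in standard Gaussian variables. Define $T^{\rm lo}$ and $T_0^{\rm lo}$ by using $A_{ab}^{\rm lo}$ in place of $A_{ab}$. Then $\|T-T^{\rm lo}\|\le N^{-c}$ by \eqref{lo}, and $\|T_0-T_0^{\rm lo}\|\lesssim N^{-\vartheta}$. The nonzero spectra of $T^{\rm lo}$ and $T_0^{\rm lo}$ are those of $\mathcal C^{1/2}\mathcal A\,\mathcal C^{1/2}$, with a common $\mathcal A$ on $\mathcal X^n$ satisfying $\|\mathcal A\|_F\lesssim1$. The block diagonal matrix $\mathcal C$ is built from the left, respectively the right, side of \eqref{gram}. Hence $\Tr\psi(T)=\Tr\psi(T_0)+O(N^{-c})$. So the conditional expectation of $e^{\ii\Xi}$ is the deterministic number $e^{-\mathsf v/2+\Tr\psi(T_0)}$, up to $O(N^{-c})$. This is \eqref{law}.

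For the corollary, normalise $\Theta_{jk}(A)=1$. Then $\|T_0\|\sim\|A-\av A\|/\sqrt N$. If this tends to zero, so does $\Tr\psi(tT_0)$ for every real $t$. The same applies to linear combinations of such overlaps, which gives the joint statement. Conversely, $t\mapsto\Tr\psi(tT_0)$ is analytic and uniformly bounded near zero. By Vitali's theorem, a Gaussian limit forces its fourth Taylor coefficient, a multiple of $\Tr T_0^4$, to tend to zero. \qed

\subsection{One rotation at the cusp: Proof of Theorem \ref{thm:cusp}}
By Proposition~\ref{prop:var}, $\Theta_{jk}(A)\sim N^{1/4}$. By Proposition~\ref{prop:gft}, applied to truncated polynomials, the covariances for $H$ and $\widehat H$ differ by $O(N^{-c})$. So we consider $\widehat H$. Given $H_0$, the density of $(\Lambda,\mathcal U)$ relative to the Lebesgue and Haar measures is proportional to
\begin{equation}\label{density}
\prod_{l<m}|\lambda_l-\lambda_m|^\beta\,\exp\Big(-\frac{\beta N}{4\tau}\|\mathcal U\Lambda\,\mathcal U^*-H_0\|_F^2\Big).
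\end{equation}
Rotate $(u_j,u_k)$ to $(u_j\cos t+u_k\sin t,\,u_k\cos t-u_j\sin t)$. At $t=0$, the derivative of $\Re A_{jk}$ is $A_{kk}-A_{jj}$, and that of the log-density is $\beta N(\lambda_k-\lambda_j)\Re X_{jk}$. Use the invariance of Haar measure and average over the phases. For $F\in\{1,\mathsf x\}$ this gives
\[
\E[F\,(A_{jj}-A_{kk})]=N\,\E\big[F\,(\lambda_k-\lambda_j)\,\Re(X_{jk}\overline{A_{jk}})\big].
\]
By Proposition~\ref{prop:rot}(ii), $\E[F\mathsf d]=(\Re\theta)\,\E[F\mathsf x\mathsf o]+O(N^{-c})$. Since $X$ and $A$ are Hermitian, the same proposition gives $|(\Im\theta)A_{jk}|\prec\tau^{1/2}N^{-1/4}$. Theorem~\ref{thm:lower} then forces $\Im\theta=o(1)$, so $|\Re\theta|\sim1$. Combining the two choices of $F$,
\[
\Var(\mathsf x)\,\E\mathsf o=\frac{\Cov(\mathsf x,\mathsf d)}{\Re\theta}-\Cov(\mathsf x^2,\mathsf o)+\E[\mathsf x]\Cov(\mathsf x,\mathsf o)+O(N^{-c}).
\]
For every $\zeta>0$, Proposition~\ref{prop:gap} gives $\Var(\mathsf x)\ge N^{-\zeta}$, and Theorem~\ref{thm:lower} gives $\E\mathsf o\ge N^{-\zeta}$. Since also $|\E\mathsf x|\le N^\zeta$, the claim follows. \qed

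\section{A sum of squares: Proof of Proposition \ref{prop:var}}\label{sec:sos}

\subsection{The first comparison}
Only the lower bound on $\sV$ is new. Put $J_i=M_i^{-1}$, $s_i=\Im M_i$ and $b_i=-\Im J_i=\eta_i+\cS[s_i]$. Define matrices $x,y$ by
\[
Y_+:=M(z_1,A,z_2)=M_1x-yM_2,\qquad Y_-:=M(z_1,A,\bar z_2)=M_1x-yM_2^* .
\]
This is possible since $s_2$ is invertible. The equations for $Y_\pm$ read
\begin{equation}\label{rep}
A=xJ_2-J_1y-\cS[M_1x-yM_2]=xJ_2^*-J_1y-\cS[M_1x-yM_2^*].
\end{equation}
Subtracting them gives $xb_2=\cS[ys_2]$.

Conjugating both spectral parameters conjugates $\av{M(z_1,A,z_2)A^*}$. Therefore
\[
\widehat m:=\av{\widehat M(z_1,A,z_2)A^*}=\tfrac12\Re\av{(Y_--Y_+)A^*}=\Im\av{As_2y^*}.
\]
Insert the second form of \eqref{rep}, and use $J_2^*s_2=b_2M_2$ and $\cS[s_2y^*]=b_2x^*$:
\[
\av{As_2y^*}=2\Re\av{xb_2M_2y^*}-\av{J_1ys_2y^*}-\av{M_1xb_2x^*}.
\]
Thus $\widehat m=\av{b_1ys_2y^*}-\av{s_1xb_2x^*}$. Expanding the square below and using $xb_2=\cS[ys_2]$ once more, we arrive at
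\begin{equation}\label{sos}
\widehat m=\E\big\|s_1^{1/2}(xW-Wy)s_2^{1/2}\big\|_\hs^2+\eta_1\av{ys_2y^*}+\eta_2\av{x^*s_1x}.
\end{equation}

Let $c=\av x$ and $\varepsilon=\|x-c\|_\hs+\|y-c\|_\hs$. For a GOE or GUE matrix, $\E\|x\Gamma-\Gamma y\|_\hs^2\ge\|x-c\|_\hs^2+\|y-c\|_\hs^2$. By fullness and $s_i\sim\rho_i$, \eqref{sos} implies
\begin{equation}\label{sos2}
\frac{\widehat m}{\rho_1\rho_2}\gtrsim\varepsilon^2+\frac{\eta_2}{\rho_2}|c|^2 .
\end{equation}
For $x=y=c$ the right side of \eqref{rep} equals $c(z_1-z_2)$. Hence $\|A\|_\circ\lesssim\varepsilon$, which settles the case $\alpha\gtrsim1$.

Now let $\alpha$ be small. The Dyson equation gives $J_2UJ_1-\cS[U]=J_2^*VJ_1-\cS[V]=I$. So $\av{UA}=\av{Y_+}$ and $\av{VA}=\av{Y_-}$. For $x=y=c$ we have $\av{Y_+}-\frac uv\av{Y_-}=-2\ii cu\eta_2$. The remainders $x'=x-c$ and $y'=y-c$ contribute
\[
-2\ii\av{y's_2}+(1-u/v)\av{M_1x'-y'M_2^*}=O\big(\rho_2\varepsilon(1+\alpha|u|)\big),
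\]
by \eqref{norm}. With \eqref{D2}, it follows that
\[
|\mathsf r(A)|\lesssim|c|\eta_2/\rho_2+\alpha\varepsilon\lesssim\alpha\big(|c|\sqrt{\eta_2/\rho_2}+\varepsilon\big).
\]
So $\tn A^2\lesssim\widehat m/(\rho_1\rho_2)$ by \eqref{sos2}. Apply this to $A-\Upsilon$.

\subsection{The second comparison}
We may assume that $\alpha$ is small. Let $R$ be $\tb/\rho_2$ times the component of $U$ orthogonal to $V$. By \cite[Lemma~3.5 and Remark~3.12]{EHR}, $\|R\|_\hs\lesssim1$ and $\tn A\sim|\av{RA^E}|/\alpha+\|A\|_\circ$. The upper bound on $\tn A$ is then contained in \cite[Lemma~9.5]{EHR}. That lemma also shows that a multiple $a\av{R^*\,\cdot\,}R$, with $a\sim1$, is a Lipschitz function of $(M_1,M_2)$, whose normalised value at $(M(E),M(E))$ is $\cR_E$. We have $\|M_i-M(E)\|\lesssim\alpha$. So, provided $\|R\|_\hs\gtrsim1$,
\[
\|\cR_E[A^E]\|_\hs\lesssim|\av{R^*A^E}|+\alpha\|A\|_\circ\lesssim\alpha\tn{A^*}\sim\alpha\tn A .
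\]
It remains to check that $\|R\|_\hs\gtrsim1$. The matrix $Z=U/u-V/v$ satisfies
\[
J_1ZJ_2-\cS[Z]=u^{-1}-v^{-1}+2\ii J_1(V/v)b_2 .
\]
The last term has $\hs$-norm $\gtrsim\rho_2$, and the scalar is $O(\alpha\rho_2)$. Hence $\|Z\|_\hs\gtrsim\rho_2$. Since $\av Z=0$, $\av{V/v}=1$ and $\|V/v\|_\hs\lesssim1$, the component of $Z$ orthogonal to $V$ has norm $\gtrsim\|Z\|_\hs$. Multiplying it by $\tb u/\rho_2$ gives $R$. \qed

\section{The score: Proof of Propositions \ref{prop:rot} and \ref{prop:gap}}\label{sec:score}

\subsection{ETH for the score}
\begin{lemma}\label{lem:score}
If $I$ is a $K$-window at $j$, then $N\eta_j^K\min_c\|X^I-c\|_F\prec K^2q_j$.
\end{lemma}

\begin{proof}
Condition on $\Gamma$ with $\|\Gamma\|\le3$, and mark the deterministic quantities of the conditional ensemble with a superscript $\Gamma$. Both $m$ and $m^\Gamma$ approximate $\av G$. By Fubini's theorem and Cauchy's formula,
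\begin{equation}\label{cond}
|m^\Gamma(\zeta)-m(\zeta)|\prec\frac1{N\Im\zeta},\qquad |(m^\Gamma)'(\zeta)-m'(\zeta)|\prec\frac1{N(\Im\zeta)^2}.
\end{equation}
Let $z=z_j^K$ and $\eta=\eta_j^K$. Then $\rho^\Gamma(z)\sim\rho(z)$. On the window $P\gtrsim1/\eta$, so \eqref{two} for the conditional ensemble gives, for every $\Gamma$-measurable matrix $Y$,
\begin{equation}\label{window}
\min_c\|Y^I-c\|_F\prec KN^{-1/2}\,\tn Y^\Gamma_{z,z}.
\end{equation}

We first show that $1/\alpha^\Gamma(z)\prec1/\alpha_j$. By \eqref{D2}, $\alpha^\Gamma(z)\gtrsim\rho(z)+\eta^{1/3}\gtrsim N^{-1/4}$. So we may assume $\alpha_j\ge N^{-1/4+\xi}$. Let $z'=\gamma_j+\ii c\alpha_j^3$ with a small constant $c$. Multiplying $\tb\gtrsim\Im z'/\rho$ and $\tb\sim\rho\alpha$ gives $\tb(z')\gtrsim c^{1/2}\alpha_j^2$. By \eqref{D1} and \eqref{cond}, the same bound holds for $\tb^\Gamma(z')$. Thus
\[
c^{1/4}\alpha_j\lesssim\alpha^\Gamma(z')\lesssim\alpha^\Gamma(\gamma_j+\ii0)+c^{1/3}\alpha_j ,
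\]
and for small $c$ the claim follows.

Next let $z''=\gamma_j+\ii\tau^3$, and suppose that $\alpha^\Gamma(z)$ is small. Apply Proposition~\ref{prop:var} at $z$ and at $z''$, with the same energy $\gamma_j$. With \eqref{D1} and \eqref{norm}, this gives
\begin{equation}\label{lift}
\alpha^\Gamma(z)\,\tn Y^\Gamma_{z,z}\lesssim|\mathsf r^\Gamma_{z'',z''}(Y)|+(\alpha^\Gamma(z)+\tau)\|Y\|_\circ .
\end{equation}
For Hermitian $Y$ and $f=\av{MY}$ we have $\mathsf r(Y)=(\tb/\rho)(f'-m'\Im f/\Im m)$.

Let $\Im\zeta\sim\tau^3$. Gaussian integration by parts and Gaussian concentration in $\Gamma$, given $H_0$, yield $\av{G(\zeta)X}=-\av{G(\zeta)}^2+O_\prec(\tau^{-C}/N)$. By \eqref{one}, $\av{M^\Gamma X}=-m^2+O_\prec(\tau^{-C}/N)$ at $\zeta$, and the same holds for the derivatives. Therefore, at $z''$,
\begin{equation}\label{rX}
\mathsf r^\Gamma(X)=\frac{\tb^\Gamma}{\rho^\Gamma}\,(-2\ii\,m'\,\Im m)+O_\prec(\tau^{-C}/N)=O(1).
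\end{equation}
Since $\|X\|_\circ\lesssim\tau^{-1/2}$, \eqref{lift} gives $\tn X^\Gamma_{z,z}\prec\tau^{-1/2}+1/\alpha_j$. This bound is trivial if $\alpha^\Gamma(z)\gtrsim1$. Insert it in \eqref{window}, and use $N\eta=K/\rho(z)$ and \eqref{scale}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rot}}
(i) The rotation adds $\Delta=\mathcal U(\mathcal V\Lambda\mathcal V^*-\Lambda)\,\mathcal U^*$ to $\widehat H$. It changes the logarithm of \eqref{density} by
\[
-\frac{\beta N}2\Tr X\Delta-\frac{\beta N}{4\tau}\|\Delta\|_F^2 .
\]
On each window, $\Delta$ is traceless and has Frobenius norm $O(\eta_j^K\|\mathcal V-1\|_F)$. By Lemma~\ref{lem:score}, the first term is $O_\prec(K^2\max q_j\,\|\mathcal V-1\|_F)$. So is the second, since $N(\eta_j^K)^2\lesssim K^2N^{-1/3}$ and $\|\mathcal V-1\|_F\lesssim K^{1/2}$. Finally, if two densities satisfy $p'/p\ge e^{-t}$ outside an event of $p$-probability $t'$, then $\int(p-p')_+\le t+t'$.

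(ii) Let $f=\av{MA}$, and define $\theta=-2\ii\,m'\Im m/(f'-m'\Im f/\Im m)$ at $z''$, in the unconditioned ensemble. There $\alpha(z'')\sim\tau$, so $|\mathsf r(A)|\sim1$ by \eqref{norm} and Proposition~\ref{prop:var}. Hence $|\theta|\sim\tb|m'|\sim1$. As in \eqref{cond}, $\av{M^\Gamma A}$ and its derivative agree with $f$ and $f'$ at $z''$ up to $O_\prec(\tau^{-C}/N)$. So $\mathsf r^\Gamma(X-\theta A)=O_\prec(\tau^{-C}/N)$ by \eqref{rX}. Now \eqref{lift} gives $\tn{X-\theta A}^\Gamma_{z,z}\prec\tau^{1/2}N^{1/4}$. Apply \eqref{window} with $K=N^\xi$ and $\xi$ arbitrarily small. \qed

\subsection{Proof of Proposition \ref{prop:gap}}
Let $\chi$ be a smooth cutoff on scale $\eta$, equal to one within $\eta/2$ of $\gamma_j$ and to zero beyond distance $\eta$. Put
\[
\varphi(t)=\arctan\frac{t-x}\varsigma+\arctan\frac{t+x}\varsigma,\qquad v_l=\chi(\lambda_l)\sum_n\chi(\lambda_n)\varphi(\lambda_l-\lambda_n).
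\]
The function $\varphi$ is odd, increasing and bounded. In particular $\sum_lv_l=0$. Integration by parts in \eqref{density} gives
\begin{equation}\label{ibp}
\E\Big[\sum_l\partial_{\lambda_l}v_l+\beta\sum_{l<m}\frac{v_l-v_m}{\lambda_l-\lambda_m}\Big]=\frac{\beta N}2\,\E\sum_lv_lX_{ll}.
\end{equation}
With very high probability there are $O(K)$ eigenvalues within $2\eta$ of $\gamma_j$, and $|\lambda_j-\gamma_j|\le\eta/8$. On this event we bound the three terms.

The first sum is at least $c/\varsigma$ times the indicator of the event in the proposition, minus $CK^2/\eta$. In the second sum, all divided differences of $\chi(\cdot)\varphi(\cdot-\lambda_n)$ are at least $-C/\eta$. So the pairs within $2\eta$ of $\gamma_j$ contribute at least $-CK^3/\eta$. For any other $\lambda_m$, the identity $\sum_lv_l=0$ gives
\[
\Big|\sum_l\frac{v_l}{\lambda_l-\lambda_m}\Big|\lesssim\frac{K^2\eta}{|\lambda_m-z_j^K|^2},
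\]
and these bounds sum to $O(K^2N\rho(z_j^K))=O(K^3/\eta)$. Using $\sum_lv_l=0$ again, Lemma~\ref{lem:score} gives $N|\sum_lv_lX_{ll}|\prec K^{7/2}/\eta$.

On the exceptional event the integrand on the left of \eqref{ibp} is at least $-N^C$, and $X$ has polynomially bounded moments. The proposition follows. \qed

\section{Characteristic flow: Proof of Proposition \ref{prop:op}}\label{sec:flow}

Realise $\widehat H$ as $H_\tau$, where $H_r=H_0+B_r$ and $B_r$ is a matrix Brownian motion distributed as $\sqrt r\,\Gamma$. Put $z_{i,r}=z_i+(\tau-r)m(z_i)$, so that $\eta_{i,r}=\eta_i+\pi(\tau-r)\rho_i$. In this section $G_i=(H_r-z_{i,r})^{-1}=L_i+\ii P_i$ with $L_i=\Re G_i$. Define
\[
T=(P_1P_2)^{1/2},\quad \mathcal T=\Tr T^2,\quad y=\mathcal T^{-1}\Tr P_1P_2A,\quad \hat A=A-y,\quad Q=P_1^{1/2}\hat AP_2^{1/2}.
\]
We follow $\Phi=\|Q\|_F^2$ and $\Psi=\Tr(QQ^*)^2\le\Phi^2$ along the flow. We may assume that $A$ is not a multiple of the identity, so $\Phi>0$.

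\subsection{A priori bounds}
The bounds below hold with very high probability for all $r$ at once, by a net argument. The matrix $M(z_i)$ solves the Dyson equation for $(D,\cS-(\tau-r)\av{\,\cdot\,})$ at $z_{i,r}$. This self-energy differs from that of $H_r$ by $O(1/N)$. By \eqref{one} and the stability of the Dyson equation, $e_i:=\av{G_i}-m(z_i)\prec(N\eta_{i,r})^{-1}+N^{-1/3}$. By \eqref{scale}, $\av{P_i}\sim\rho_i$ and
\begin{equation}\label{rates}
\begin{gathered}
\mathfrak e:=\sum_i\Big(\frac{|e_i|}{\eta_{i,r}}+\frac1{N\eta_{i,r}^2}\Big),\qquad \int_0^\tau\mathfrak e\,\dd r\prec K^{-1/3},\\
\mathfrak g:=\Big(\frac{\rho_1\rho_2}{\eta_{1,r}\eta_{2,r}}\Big)^{1/2},\qquad \int_0^\tau\mathfrak g\,\dd r\lesssim\log N .
\end{gathered}
\end{equation}
We also claim that
\begin{equation}\label{apriori}
\|T\|^2\lesssim\mathcal T/K\quad\text{for all }r,\qquad \|P_i\|\lesssim\tau^{-3}\rho_i\quad\text{at }r=0 .
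\end{equation}
Let $\lambda$ be the eigenvalue of $H_r$ at which $T$ is largest, and $d=\min_i|\lambda-z_{i,r}|$. All eigenvalues within $d/2$ of $\lambda$ give comparable values of $T$. By rigidity, \eqref{D4} and the comparison of Poisson kernels, their number is $\gtrsim\min_iN\eta_{i,r}\rho_i\ge K$. This proves the first bound.

For the second, let $d$ be the larger of $N^{-1/2}$ and the distance from $z_{i,0}$ to the spectrum of $H_0$. There are $\gtrsim Nd^{3/2}$ eigenvalues within $2d$ of $z_{i,0}$. So $d^{-1/2}\lesssim\av{P_i}/\eta_{i,0}\lesssim1/\tau$. Since $\eta_{i,0}\sim\tau\rho_i$, we get $\|P_i\|\le\eta_{i,0}/d^2\lesssim\tau^{-3}\rho_i$.

\subsection{It\^o calculus}
It\^o's formula gives $\dd G_i=-G_i\,\dd B\,G_i+\big(e_iG_i^2+\frac{2-\beta}NG_i^3\big)\dd r$. Write $\dd P_i=P_i^{1/2}\,\dd Z_i\,P_i^{1/2}$ and recall that $|G_i|^2=P_i/\eta_{i,r}$. The drift of $Z_i$ then has norm at most $\mathfrak e$, and $\Tr(Y\dd Z_i)$ has quadratic variation $O(\mathfrak e\|Y\|_F^2)\dd r$.

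In the eigenbasis, the martingale part of $(\dd P_i)_{lm}$ is $-(P_{i,l}L_{i,m}+L_{i,l}P_{i,m})\dd B_{lm}$. The coefficient is at most $(P_{i,l}P_{i,m})^{1/2}/\eta_{i,r}$ in modulus. For matrices $Y,Y'$, put $\mathsf Y=P_1^{1/2}YP_2^{1/2}$ and $\mathsf Y'=P_2^{1/2}Y'P_1^{1/2}$. Multiplying out the coefficients, we obtain
\begin{equation}\label{cross}
\begin{split}
\frac{\Tr(\dd P_1Y\dd P_2Y')}{\dd r}={}&\Tr(P_1P_2Y)\av{L_1L_2Y'}+\av{L_1L_2Y}\Tr(P_1P_2Y')\\
&+\mathcal M(Y,Y')+O(\mathfrak e\|\mathsf Y\|_F\|\mathsf Y'\|_F).
\end{split}
\end{equation}
The error is present only for $\beta=1$, and
\[
\mathcal M(Y,Y')=\av{P_1L_2Y}\Tr(L_1P_2Y')+\av{L_1P_2Y}\Tr(P_1L_2Y').
\]
The matrix $P_1^{1/2}L_2P_2^{-1/2}$ has Frobenius norm $O((N\rho_1/\eta_{2,r})^{1/2})$ and operator norm at most $(\eta_{1,r}\eta_{2,r})^{-1/2}$. The same holds with $1$ and $2$ exchanged. Hence
\begin{equation}\label{mixed}
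|\mathcal M(Y,Y')|\lesssim\mathfrak g\,\|\mathsf Y\|_F\min\big(\|\mathsf Y'\|_F,\;K^{-1/2}\Tr|\mathsf Y'|\big).
\end{equation}
For $Y=\hat A$ the first term of \eqref{cross} vanishes, by the choice of $y$. Taking $Y'=I$ and using the quotient rule, we find
\begin{equation}\label{dy}
\begin{gathered}
\dd y=\big(\av{L_1L_2\hat A}+\mathfrak r\big)\dd r+\dd\mathfrak m,\\
\mathcal T^{1/2}|\mathfrak r|\lesssim(\mathfrak g+\mathfrak e)\Phi^{1/2},\qquad \mathcal T\,\dd[\mathfrak m]\lesssim\mathfrak e\,\Phi\,\dd r,
\end{gathered}
\end{equation}
where $\mathfrak m$ is a martingale.

Now regard $\Phi$ and $\Psi$ as functions of $(P_1,P_2,y)$. By the bounds above and H\"older's inequality, the drift of $Z_i$ and the second order terms involving $\dd y$ contribute $O(\mathfrak e\Phi)$ to the drift of $\Phi$, and $O(\mathfrak e\Phi^2)$ to that of $\Psi$. The martingale parts have quadratic variations $O(\mathfrak e\Phi^2)\dd r$ and $O(\mathfrak e\Phi^4)\dd r$. It remains to treat the terms $\dd P\,\dd P$ and the drift of $y$.

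\subsection{The Frobenius norm is almost increasing}
The drift of $y$ does not affect $\Phi$, since $y$ is the minimiser. In \eqref{cross} with $(Y,Y')=(\hat A,\hat A^*)$, the first two terms vanish. Moreover $L_i=P_i(H_r-\Re z_{i,r})/\eta_{i,r}$ and $\Tr P_1P_2\hat A=0$, so
\[
\mathcal M(\hat A,\hat A^*)=\frac{2N\,|\av{P_1P_2H_r\hat A}|^2}{\eta_{1,r}\eta_{2,r}}\ge0 .
\]
Thus $\log\Phi$ has drift at least $-C\mathfrak e$, and quadratic variation at most $C\mathfrak e\,\dd r$. By \eqref{rates} and the exponential martingale inequality, $\sup_r\Phi_r\le2\Phi_\tau$ with very high probability. So $\sup_r\Phi_r\prec N\rho_1\rho_2$ by hypothesis.

\subsection{The fourth moment is almost constant}
In $\Psi=\Tr(P_1\hat AP_2\hat A^*)^2$, contracting the two factors $P_1$ gives at most $2(N\eta_{1,r}^2)^{-1}(\Tr P_1\hat AP_2\hat A^*)^2\le2\mathfrak e\Phi^2$. The same holds for $P_2$.

The four adjacent contractions give four times the real part of \eqref{cross}, with $Y=\hat A$ and $Y'=\hat A^*P_1\hat AP_2\hat A^*$. Here $\mathsf Y'=Q^*QQ^*$ and $\Tr|\mathsf Y'|\le\Phi^{3/2}$. The first order term in $y$ is $-4\Re(\dd y\,\Tr P_1P_2Y')$. By \eqref{dy}, it cancels the second term of \eqref{cross}. What remains is, by \eqref{mixed}, \eqref{dy} and \eqref{apriori}, at most a constant times
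\[
|\mathcal M(\hat A,Y')|+|\mathfrak r|\,\|T\|\,\Phi^{3/2}+\mathfrak e\Phi^2\lesssim(\mathfrak gK^{-1/2}+\mathfrak e)\Phi^2 .
\]
Integrating, and using the martingale inequality again, we get $\Psi_\tau\le\Psi_0+O_\prec(K^{-1/6}(N\rho_1\rho_2)^2)$. Finally $|y|\le\|A\|$, so \eqref{apriori} gives $\Psi_0\le\|Q_0\|^2\Phi_0\lesssim\tau^{-6}\rho_1\rho_2\|A\|^2\Phi_0$. As $\|Q\|^4\le\Psi$, the proof is complete. \qed

\section{Green function comparison: Proof of Proposition \ref{prop:gft}}\label{sec:gft}

\subsection{A flow that preserves three cumulants}
The symmetric matrix $\mathsf T(\nu,\nu')=\sum_{\nu''}|\kappa_3(\nu,\nu',\nu'')|$ has norm at most $C_3$. So the positive vector $\mathsf f=\sum_{n\ge0}(\mathsf T/2C_3)^n\mathbf 1$ satisfies $\mathsf T\mathsf f\le2C_3\mathsf f$ entrywise.

For an ordered triple $(\nu_1,\nu_2,\nu_3)$, sort the three values of $\mathsf f$ as $\mathsf f_{\min}\le\mathsf f_{\rm mid}\le\mathsf f_{\max}$. Set $t_i=\mathsf f_{\rm mid}/\mathsf f_{\max}$ at a position of the maximum, and $t_i=1$ at the other two positions. In all three cases,
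\begin{equation}\label{perron}
\frac{t_i^2}{t_1t_2t_3}\le\max_{i'\ne i}\frac{\mathsf f(\nu_{i'})}{\mathsf f(\nu_i)} .
\end{equation}
Fix a large constant $\ell$. Let $\mathcal J$ be the compound Poisson process in coordinate space with the following jumps. For each ordered triple, and each of the four choices of signs with $\epsilon_1\epsilon_2\epsilon_3=\operatorname{sgn}\kappa_3(\nu_1,\nu_2,\nu_3)$, it jumps by
\[
\mathsf j=\ell\sum_i\epsilon_it_ie_{\nu_i}\qquad\text{at rate}\qquad\frac{|\kappa_3(\nu_1,\nu_2,\nu_3)|}{16\,\ell^3\,t_1t_2t_3}.
\]
Averaging over the signs shows that $\mathcal J$ is centred and has third cumulant $\frac32\kappa_3$ per unit time. Its covariance $\kappa_2^{\mathcal J}$ is diagonal, with entries $O(1/\ell)$ by \eqref{perron}. Since $\|\mathsf j\|_1\le3\ell$ and $|\mathsf j||\mathsf j|^{\mathsf t}\le3\ell^2\sum_it_i^2e_{\nu_i}e_{\nu_i}^{\mathsf t}$, all its cumulant matrices in Assumption~\ref{ass}(iii) are bounded. By fullness, $\kappa_2-\kappa_2^{\mathcal J}\ge\frac12\kappa_2$ for large $\ell$.

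Let $\mathcal L$ be the sum of $\mathcal J$ and an independent Brownian motion with covariance $\kappa_2-\kappa_2^{\mathcal J}$. Define $H(s)=D+W(s)$ by
\[
\dd W(s)=-\tfrac12W(s)\,\dd s+N^{-1/2}\dd\mathcal L(s),\qquad W(0)=W .
\]
Its $k$-th cumulant is $e^{-ks/2}\kappa_k+\frac2k(1-e^{-ks/2})\kappa_k^{\mathcal L}$. So $\kappa_2$ and $\kappa_3$ are preserved. The jumps and the Brownian motion respect the sets $\mathcal N(\nu)$. Hence $H(s)$ satisfies Assumption~\ref{ass}.

Put $\widehat H=H(N^{-\epsilon})$. By fullness its Gaussian part contains an independent summand $\sqrt\tau\,\Gamma$ with $\tau\sim N^{-\epsilon}$. Removing part of $\Gamma$, or conditioning on it, changes $(D,\cS)$ by $O(\sqrt\tau)$ and leaves the higher cumulants unchanged. The stability of the Dyson equation keeps $M$ bounded. This proves (i), the only part used in Sections~\ref{sec:score} and~\ref{sec:flow}.

\subsection{Derivatives of the overlaps}
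Fix $\xi>0$ much smaller than $\epsilon$ and $\mu$, and put $c_0=\xi/10$. We average $f$ over the phases of the eigenvectors. For each index $j$ that occurs in $f$, let
\[
\mathcal Q_j=\etaf(\gamma_j)^2\sum_{l\ne j}(\lambda_l-\lambda_j)^{-2}.
\]
Let $\chi$ be smooth, equal to one on $[0,1]$ and to zero beyond $2$. Following \cite{TV}, put $\mathcal F=f\prod_j\chi(N^{-3\xi}\mathcal Q_j)$. This is a smooth function of the matrix, and each of its derivatives is bounded by a power of $N$. Below, $\|Y\|_1$ is the sum of the moduli of the entries of $Y$ in the standard basis.

\begin{lemma}\label{lem:der}
With very high probability, every derivative of order $p$ of $\mathcal F$ is $O(N^{C\xi(p+1)})$ at $H(s)+Y$, for all $Y$ in the symmetry class with $\|Y\|_1\le N^{-\mu/2}$.
\end{lemma}

\begin{proof}
Work on the event where \eqref{ETH} and the first two bounds of \eqref{one} hold for $H(s)$ with tolerance $N^{\xi/10}$. Put $\eta=\etaf(\gamma_j)$ and $w_l=N^{-1}(|\gamma_l-\gamma_j|+\eta)^{-1}$. By \eqref{D2} and \eqref{scale}, $1/(N\alpha_l)\lesssim\etaf(\gamma_l)$. By \eqref{D4}, the intervals of length $c\,\etaf(\gamma_l)$ around the $\gamma_l$ are disjoint. With \eqref{harnack}, we obtain
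\begin{equation}\label{sum}
\sum_lw_l\lesssim\sum_lw_l/\alpha_l\lesssim\log N .
\end{equation}

Call $\zeta$ \emph{admissible} if $|\zeta-\gamma_j|\le N^\xi\eta$ and $\zeta$ has distance at least $N^{-5\xi}\eta$ from the spectrum. Then $|\lambda_l-\zeta|^{-1}\le N^{1+C\xi}w_l$, so the standard entries of $G(\zeta)$ are at most $N^{C\xi}$. Let $Y$ be any complex matrix with $\|Y\|_1\le N^{-C'\xi}$, where $C'$ is large. The Neumann series gives
\begin{equation}\label{neumann}
(H(s)+Y-\zeta)^{-1}=G-G\,Y'G,\qquad \|Y'\|_1\le2\|Y\|_1 .
\end{equation}
In particular, eigenvalues cannot cross admissible points as $Y$ varies. At most $N^{2\xi}$ eigenvalues lie within $N^\xi\eta$ of $\gamma_j$. So for Hermitian $Y$, those close to $\lambda_j$ move by at most $2N^{-3\xi}\eta$. Hence either $\mathcal F$ vanishes near all the matrices in the lemma, or each relevant $\lambda_j$ is separated from the other eigenvalues of $H(s)$ by $N^{-2\xi}\eta$.

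In the second case, integrate \eqref{neumann} over the circle of radius $N^{-2\xi}\eta/4$ around $\lambda_j$. The spectral projection $\Pi_j(Y)$ is holomorphic in $Y$. By delocalisation,
\[
|\Pi_j(Y)_{lj}-\delta_{lj}|+|\Pi_j(Y)_{jl}-\delta_{lj}|\le N^{-\xi}w_l .
\]
The perturbed eigenvalue $\lambda_j(Y)$ is holomorphic and stays within $N^{-5\xi}\eta$ of $\lambda_j$. The quantity $\mathcal Q_j$ extends holomorphically as
\[
\frac{\eta^2}{2\pi\ii}\oint\frac{\Tr(H(s)+Y-\zeta)^{-2}}{\zeta-\lambda_j(Y)}\,\dd\zeta .
\]
This is $O(N^{C\xi})$, because \eqref{neumann} has Frobenius norm at most $N^{C\xi}/\eta$.

Let $\hat A=A-a_j(A)$. With a suitable choice of phases, $O_{jk}(A)$ extends holomorphically as
\[
(\Pi_j\hat A\,\Pi_k)_{jk}\big/\sqrt{(\Pi_j)_{jj}(\Pi_k)_{kk}}\,.
\]
By \eqref{ETH},
\[
|\hat A_{lm}|\le\frac{N^\xi\|A\|_\circ}{\sqrt N\max(\alpha_l,\alpha_m)}+\delta_{lm}|a_l(A)-a_j(A)| .
\]
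For $l\ne j$ and $d=|\gamma_l-\gamma_j|$, we have $1/N\le|\int_{\gamma_j}^{\gamma_l}\rho|\lesssim(\rho(\gamma_j)+d^{1/3})d$. So $\tb(\gamma_j,\gamma_l)\gtrsim N^{-1/2}$ by \eqref{D2}. Then \eqref{D3} gives $w_l|a_l(A)-a_j(A)|\lesssim N^{-1/2}\|A\|_\circ$. Expand $(\Pi_j\hat A\,\Pi_k)_{jk}$ in the eigenbasis and use \eqref{sum} at $j$ and at $k$. The extended overlap is then bounded by
\[
C|\hat A_{jk}|+N^{2\xi-1/2}\|A\|_\circ\lesssim N^{2\xi-1/2}\Theta_{jk}(A).
\]
Thus all arguments of $f$ and $\chi$ are holomorphic and $O(N^{C\xi})$ on the ball $\|Y\|_1\le N^{-C'\xi}$. Cauchy's estimates and the chain rule conclude the proof.
\end{proof}

\subsection{Conclusion}
The generator of the flow gives
\[
\frac{\dd}{\dd s}\E\mathcal F=-\frac12\sum_\nu\E\,w_\nu\partial_\nu\mathcal F+\frac1{2N}\sum_{\nu,\nu'}(\kappa_2-\kappa_2^{\mathcal J})(\nu,\nu')\,\E\,\partial_\nu\partial_{\nu'}\mathcal F+\sum_{\mathsf j}\operatorname{rate}(\mathsf j)\,\E\big[\mathcal F(\cdot+N^{-1/2}\mathsf j)-\mathcal F\big].
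\]
Apply the cumulant expansion \cite[Proposition~7.3]{EHR} to the first term. Its remainder of order $p$ involves $p+1$ derivatives of $\mathcal F$ at matrices in which the entries in $\mathcal N(\nu)$ are scaled by a factor in $[0,1]$. Such a perturbation has $\|Y\|_1\prec N^{-\mu}$. By Lemma~\ref{lem:der}, the remainders sum to $O(N^{2-\mu p+C\xi p})$, which is negligible for large $p$. In the last term use Taylor's formula.

The second order terms cancel. The third order terms cancel as well, since $-\frac12\cdot\frac1{2!}+\frac1{3!}\cdot\frac32=0$. For the rest, we have $\sum|\kappa_k|\lesssim N^2$ for every $k$ and $\sum_{\mathsf j}\operatorname{rate}(\mathsf j)\|\mathsf j\|_1^4\lesssim N^2$. So the terms of order four and higher are $O(N^{C\xi})$. Integrating in time,
\[
|\E\mathcal F(H)-\E\mathcal F(\widehat H)|\lesssim N^{C\xi-\epsilon}.
\]

It remains to remove the cutoff. If $\lambda_j$ is separated from its neighbours by $N^{-\xi}\etaf(\gamma_j)$, then $\mathcal Q_j\prec N^{2\xi}$ by rigidity. For $\widehat H$, Proposition~\ref{prop:gap} with $x=0$ and $K=N^{\xi/10}$ shows that the cutoff equals one with probability $1-O(N^{-\xi/2})$. The last display with $f=1$ gives the same bound for the expectation of the cutoff under $H$. As $|f|\lesssim N^{\xi/10}$, part (ii) follows. \qed

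\end{document}
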